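\documentclass[a4paper]{amsart}

\usepackage{amsthm,enumerate,amssymb}
\def\bnu{\boldsymbol{\eta}}
\def\bpi{\boldsymbol{\pi}}
\def\C{\operatorname{Ct}}
\def\cgamma{\operatorname{cap}}
\def\spt{\operatorname{spt}}
\def\dist{\operatorname{dist}}
\def\A{\mathcal A}
\def\B{\mathfrak B}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\HH{\mathcal H}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\R{\mathcal R}
\def\Sig{\boldsymbol{\Sigma}^0}
\def\ep{\varepsilon}
\def\ff{\varphi}
\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\en{\mathbb N}
\def\meas{\boldsymbol{m}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\title{Iterated $AM$-moduli and duality with plans}
\author{Claude}
\date{Autonomous unpublished manuscript}

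\begin{document}

\begin{abstract}
For $1<p<\infty$, the $p$-modulus of a Souslin family of measures can be
computed from plans. We solve the corresponding problem for $p=1$. The step
which leads from the $M_1$-modulus to the $AM$-modulus can be iterated
transfinitely, and the $1$-plan content of each Souslin family is reached after
countably many steps. The number of steps cannot be bounded, even for straight
segments in the plane: for every countable ordinal $\alpha\ge1$ there is a
$G_\delta$ family of segments crossing the unit square whose $\alpha$-th modulus
is $0$ and whose earlier moduli are all $1$. In particular, plans and the
$AM$-modulus have different exceptional families, and $AM$ is not continuous
along increasing path families in $\rn$. The latter answers a question of
Honzlov\'a Exnerov\'a, Kalenda, Mal\'y and Martio. The iterates are distinct on
the paths of every complete separable metric measure space in which some path
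family has positive $M_1$-modulus.
\end{abstract}

\maketitle

\section{Introduction}

Fuglede's modulus \cite{Fug} decides which families of curves, or of measures,
may be neglected in the theory of Sobolev functions. It is defined by a
minimization over admissible functions. Ambrosio, Gigli and Savar\'e \cite{AGS}
test a family by measures on curves, called \textit{plans}, and this leads to a
maximization problem whose value is the \textit{plan content}. For $1<p<\infty$,
Ambrosio, Di Marino and Savar\'e \cite{ADS} proved that the two problems are dual
to each other on all Souslin families. Hence they give the same meaning to the
phrase ``almost every curve''.

For $p=1$, the exponent of the $BV$ theory, there are three set functions,
$$
\C\le AM\le M_1 .
$$
Here $\C$ is the $1$-plan content, which corresponds to the approach of Ambrosio
and Di Marino \cite{ADM}, and $AM$ is the approximation modulus of Martio
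\cite{M1}, in which a sequence of functions takes the place of a single
admissible function.

Our starting point is the comparison of these functions by Honzlov\'a
Exnerov\'a, Kalenda, Mal\'y and Martio \cite{HKMM}. They showed that all three
agree on compact families, that $\C$ is a Choquet capacity, and that on locally
compact spaces $AM(\E)$ is the infimum of the contents of the weak* $F_\sigma$
supersets of $\E$. They also found Borel families with $\C\le1$ and $AM\ge2$,
which can be made of paths in a specially designed one-dimensional space. Three
problems remain after their work. Which modulus is dual to $\C$ on all Borel
families? Do $AM$ and $\C$ have at least the same null families? Is $AM$
continuous along increasing sequences of path families in $\rn$? The last
question is posed explicitly in \cite[Remark 4.24]{HKMM}.

Later results on function spaces avoid these problems. The identification of the
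Sobolev spaces with exponent $1$ in \cite{AILP} rests on a reduction to compact
families. The $BV$ space based on $AM$ was identified with the usual one in
\cite{DEKS} under doubling and Poincar\'e assumptions, and recently by Ambrosio,
Pasqualetto and Shanmugalingam \cite{APS} in all locally complete spaces. For
general families, the known implication is that $AM$-null families are negligible
for plans; see \cite[Proposition 6.2]{HKMM} and \cite[Lemma A.2]{NPS}.

We solve all three problems. In Section~\ref{sec:iter} we define outer measures
$$
M_1=AM^0\ \ge\ AM=AM^1\ \ge\ AM^2\ \ge\ \dots\ \ge\ AM^\alpha\ \ge\ \dots,
$$
where the ordinal $\alpha$ is the number of successive lower limits allowed in
the admissibility condition. In Section~\ref{sec:m-c} we prove the counterpart
of the theorem of \cite{ADS} for $p=1$: in any Polish space with a Radon
measure,
\begin{equation}\label{intro1}
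\C(\E)=\min_{\alpha<\omega_1}AM^\alpha(\E)\qquad\text{for every Souslin family }\E .
\end{equation}
The proof is short. It combines the compact case from \cite{HKMM} with an idea
from pathwise superhedging, where closure under lower limits was introduced by
Vovk \cite{Vovk} and used together with Choquet's theorem by Bartl, Kupper and
Neufeld \cite{BKN}.

The main work is to show that every ordinal in \eqref{intro1} is needed, already
for the simplest curves. Theorem~\ref{t:main} says that for $n\ge2$ and
$1\le\alpha<\omega_1$ there is a $G_\delta$ family $\Gamma$ of straight segments
joining two opposite faces of the unit cube of $\rn$ such that
\begin{equation}\label{intro2}
\C(\Gamma)=AM^\alpha(\Gamma)=0,\qquad AM^\beta(\Gamma)=1\quad\text{for all }\beta<\alpha .
\end{equation}
The value $1$ is the modulus of the family of \emph{all} paths joining these
faces in the cube. The class $G_\delta$ cannot be replaced by $F_\sigma$ if
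$\alpha\ge2$. The case $\alpha=2$ gives negative answers to the second and third
problems. We also show that the lower limit in the definition of $AM$ cannot be
replaced by any Borel operation satisfying Fatou's inequality so as to restore
duality (Corollary~\ref{c:nolimit}).

The proof of \eqref{intro2} has two parts. In Section~\ref{sec:model} we
separate the iterates in a model on a product of Cantor sets. There we adapt
the effective Fatou lemma from algorithmic randomness \cite{Con,BMSV} and a
diagonal argument used by Elekes and Vidny\'anszky \cite{EV} for Haar null sets.
In Section~\ref{sec:seg} we realize the model by segments. The construction is
universal: the upper envelope of any compact set of probability measures on the
Cantor set is, up to scaling and an arbitrarily small distortion, the content on
a compact family of segments (Corollary~\ref{c:universal}).

Finally, Section~\ref{sec:metric} shows that no assumption on the geometry of the
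space can help. In a complete separable metric measure space, either $M_1$
vanishes on all path families, or the moduli $AM^\alpha$, $\alpha<\omega_1$, have
pairwise different null families of paths.

\section{Moduli, plans and capacities}\label{sec:prelim}

Throughout the paper, $X$ is a Polish space and $\meas$ is a locally finite Borel
measure on $X$. The cone $\M^+(X)$ of finite positive Borel measures carries the
weak topology induced by $C_b(X)$, in which it is Polish. All topological notions
for families of measures refer to this topology. We write
$\langle\mu,\rho\rangle=\int_X\rho\,d\mu$ and $\|\rho\|_1=\int_X\rho\,d\meas$ for
$\rho\ge0$. If $\rho$ is lower semicontinuous (lsc), then so is
$\mu\mapsto\langle\mu,\rho\rangle$.

\begin{definition}[\cite{Fug,M1,HKMM}]
For $\E\subset\M^+(X)$ we set
$$
\aligned
M_1(\E)&=\inf\bigl\{\|\rho\|_1\colon \langle\mu,\rho\rangle\ge1\text{ for all }\mu\in\E\bigr\},\\
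AM(\E)&=\inf\bigl\{\liminf_j\|\rho_j\|_1\colon
\liminf_j\langle\mu,\rho_j\rangle\ge1\text{ for all }\mu\in\E\bigr\},
\endaligned
$$
where $\rho,\rho_j\colon X\to[0,\infty]$ are lsc and $\inf\emptyset=\infty$. The
competitors are called \textit{admissible}. By the Vitali--Carath\'eodory
theorem, Borel functions give the same values.

When a metric on $X$ is fixed, a \textit{path} is a non-constant rectifiable
curve $\gamma$ on a compact interval. We identify it with the measure
$\mu_\gamma$ given by $\langle\mu_\gamma,\rho\rangle=\int_\gamma\rho\,ds$.
\end{definition}

\begin{definition}[\cite{ADS,HKMM}]
A \textit{plan} is a finite Borel measure $\bnu$ on $\M^+(X)$. Its
\textit{barycenter} is the measure $\bnu^\#=\int\mu\,d\bnu(\mu)$ on $X$. The
\textit{content} of $\E\subset\M^+(X)$ is
$$
\C(\E)=\sup\{\bnu^*(\E)\colon \bnu\text{ is a plan},\ \bnu^\#\le\meas\},
$$
where $\bnu^*$ denotes the outer measure.
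\end{definition}

\begin{definition}
A monotone function $\cgamma\colon2^Y\to[0,\infty]$ on a Polish space $Y$ is a
\textit{Choquet capacity} if it is continuous along increasing sequences of
arbitrary sets and along decreasing sequences of compact sets.
\end{definition}

\begin{thm}[Choquet; see {\cite[Theorem 30.13]{Kec}}]\label{t:choquet}
If $\cgamma$ is a Choquet capacity and $E$ is a Souslin set, then
$\cgamma(E)=\sup\{\cgamma(K)\colon K\subset E\text{ compact}\}$.
\end{thm}

Infinite values cause no difficulty here, as one can pass to
$\min\{\cgamma,N\}$. From \cite{HKMM} we need only the following result.

\begin{thm}[{\cite[Theorems 6.3 and 6.7]{HKMM}}]\label{t:compact}
The content $\C$ is a Choquet capacity on $\M^+(X)$, and $\C(\K)=M_1(\K)$ for
every compact $\K\subset\M^+(X)$.
\end{thm}

\section{Iterated moduli of families of measures}\label{sec:iter}

Let $\F_0$ be a class of functions on some set with values in $[0,\infty]$. For
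$1\le\alpha\le\omega_1$ we define recursively
\begin{equation}\label{hier}
\F_\alpha=\Bigl\{\liminf_j\Phi_j\colon \Phi_1,\Phi_2,\ldots\in\bigcup_{\beta<\alpha}\F_\beta\Bigr\},
\end{equation}
the lower limits being pointwise. These classes increase with $\alpha$. A
countable set of countable ordinals is bounded in $\omega_1$, so
$\F_{\omega_1}=\bigcup_{\alpha<\omega_1}\F_\alpha$, and this class is closed under
lower limits of sequences.

\begin{definition}
Let $\A_0$ consist of the functions $\mu\mapsto\langle\mu,\rho\rangle$ on
$\M^+(X)$, where $\rho\ge0$ is lsc and $\|\rho\|_1\le1$. With $\A_\alpha$ given by
\eqref{hier}, the \textit{approximation modulus of order $\alpha$} is
$$
AM^\alpha(\E)=\inf\{t>0\colon\text{there is }\Phi\in\A_\alpha\text{ with }t\Phi\ge1\text{ on }\E\}.
$$
\end{definition}

Part (b) below describes these moduli in terms of $M_1$ alone. For $\alpha=1$
it is contained in \cite[Theorem 4.14]{HKMM}.

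\begin{prop}\label{p:basic}
The following assertions hold.
\begin{enumerate}[\rm(a)]
\item $AM^0=M_1$, $AM^1=AM$, and $AM^\alpha\le AM^\beta$ if $\beta\le\alpha$.
\item If $\alpha\ge1$, then
$$
AM^\alpha(\E)=\inf\Bigl\{\sup_jAM^{\beta_j}(\E_j)\colon \E_j\nearrow\E,\ \beta_j<\alpha\Bigr\}.
$$
The sets $\E_j$ may be taken relatively Borel in $\E$.
\item Each $AM^\alpha$ is an outer measure.
\end{enumerate}
\end{prop}

\begin{proof}
(a) This follows from the definitions by normalization. For $AM^1=AM$, note that
a subsequence of an admissible sequence is admissible.

(b) Let $\E_j$ be arbitrary families, $\beta_j<\alpha$, and
$t>\sup_jAM^{\beta_j}(\E_j)$. Choose $\Phi_j\in\A_{\beta_j}$ with $t\Phi_j\ge1$ on
$\E_j$. The function $\liminf_j\Phi_j\in\A_\alpha$ shows that
\begin{equation}\label{setfatou}
AM^\alpha\Bigl(\bigcup_i\bigcap_{j\ge i}\E_j\Bigr)\le\sup_jAM^{\beta_j}(\E_j).
\end{equation}
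This gives one inequality. Conversely, let $t\liminf_j\Phi_j\ge1$ on $\E$, with
$\Phi_j\in\A_{\beta_j}$ and $\beta_j<\alpha$, and let $t'>t$. The sets
$$
\E_j=\{\mu\in\E\colon t'\Phi_i(\mu)\ge1\text{ for all }i\ge j\}
$$
increase to $\E$ and satisfy $AM^{\beta_j}(\E_j)\le t'$. They are relatively
Borel, since all members of $\A_{\omega_1}$ are Borel functions.

(c) Only countable subadditivity needs a proof. For $\alpha=0$ we add admissible
functions. Let $\alpha\ge1$ and assume the assertion for smaller ordinals. Given
families $\E^k$ and $\ep>0$, use (b) to find $\E^k_j\nearrow\E^k$ and
$\beta_{j,k}<\alpha$ with
$AM^{\beta_{j,k}}(\E^k_j)\le AM^\alpha(\E^k)+2^{-k}\ep$. Then
$\E_j=\bigcup_{k\le j}\E_j^k$ increases to $\bigcup_k\E^k$, and for
$\beta_j=\max_{k\le j}\beta_{j,k}$ we have
$AM^{\beta_j}(\E_j)\le\sum_kAM^\alpha(\E^k)+\ep$. Now apply (b) again.
\end{proof}

\section{Modulus and content}\label{sec:m-c}

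\begin{thm}\label{t:duality}
The function $AM^{\omega_1}$ is the largest Choquet capacity not exceeding $M_1$.
For every $\E\subset\M^+(X)$,
\begin{equation}\label{hull}
\C(\E)\le AM^{\omega_1}(\E)=\min_{\alpha<\omega_1}AM^\alpha(\E)
=\inf\{\C(\G)\colon\G\supset\E\text{ is Borel}\}.
\end{equation}
If $\E$ is Souslin, then all four quantities are equal, and there is
$\Phi\in\A_{\omega_1}$ with $\Phi\ge1/\C(\E)$ on $\E$. In particular, a Souslin
family has zero content if and only if some $\Phi\in\A_{\omega_1}$ is infinite
on it.
\end{thm}

\begin{proof}
Let $\bnu$ be a plan with $\bnu^\#\le\meas$. Then $\int\Phi\,d\bnu\le1$ for
$\Phi\in\A_0$. By Fatou's lemma and transfinite induction, the same holds for
$\Phi\in\A_{\omega_1}$. Hence
\begin{equation}\label{weak}
\C(\{t\Phi\ge1\})\le t,\qquad \Phi\in\A_{\omega_1},\ t>0,
\end{equation}
and so $\C\le AM^{\omega_1}\le M_1$. By Theorem~\ref{t:compact}, $AM^{\omega_1}$
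agrees with $\C$ on compact sets and is therefore continuous along decreasing
sequences of them. If $\E_j\nearrow\E$ and $t\Phi_j\ge1$ on $\E_j$ with
$\Phi_j\in\A_{\omega_1}$, then $\Phi=\liminf_j\Phi_j$ belongs to $\A_{\omega_1}$
and $t\Phi\ge1$ on $\E$. Thus $AM^{\omega_1}$ is a Choquet capacity. Every Choquet
capacity below $M_1$ is below each $AM^\alpha$, by induction and
Proposition~\ref{p:basic}(b).

Theorem~\ref{t:choquet}, applied to both $\C$ and $AM^{\omega_1}$, shows that they
agree on Souslin sets. Together with \eqref{weak}, this proves that
$AM^{\omega_1}(\E)$ equals the infimum in \eqref{hull}.

Finally, suppose that $t=AM^{\omega_1}(\E)$ is finite, the other case being
trivial. Choose $\Phi_j\in\A_{\omega_1}$ with $(t+1/j)\Phi_j\ge1$ on $\E$. Then
$\Phi=\liminf_j\Phi_j$ satisfies $\Phi\ge1/t$ on $\E$. It belongs to $\A_\alpha$
for some countable $\alpha$, and for this $\alpha$ we have $AM^\alpha(\E)=t$.
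\end{proof}

\begin{rmrk}\label{r:sigma}
If $\E$ is $\sigma$-compact, one step is enough: $\C(\E)=AM(\E)$ by
Theorem~\ref{t:compact} and Proposition~\ref{p:basic}(b). This is the case
covered by \cite{HKMM}.
\end{rmrk}

\section{Lower limits on products of Cantor sets}\label{sec:model}

In this section $D=\{0,1\}^{\en}$ and $\lambda$ is the uniform product probability
on $D$. We write $y|l$ for the first $l$ digits of $y\in D$, and $[\tau]$ for the
set of all $y\in D$ which extend a finite binary sequence $\tau$. For a Borel
function $G\colon D^2\to[0,\infty]$ we put
$$
IG(x)=\int_DG(x,y)\,d\lambda(y).
$$
Let $\HH_0$ be the class of lsc functions $H\colon D^2\to[0,\infty]$ with
$IH\le1$ everywhere, and define $\HH_\alpha$ by \eqref{hier}. Our first aim is to
find a graph on which no member of $\HH_\alpha$ is uniformly large, and whose
Borel class is only slightly above $\alpha$.

We denote the additive Borel classes by $\Sig_\xi$, $1\le\xi<\omega_1$. For each
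Polish space $Y$ there is a \textit{universal} $\Sig_\xi$ set $U\subset D\times Y$,
that is, a $\Sig_\xi$ set whose sections $U_p$, $p\in D$, exhaust the $\Sig_\xi$
subsets of $Y$; see \cite[Theorem 22.3]{Kec}.

\begin{definition}
Let $\B$ be an algebra of Borel subsets of $D$. We denote by $\B_\sigma$ the class
of countable unions of its members and by $\B'$ the algebra generated by
$\B_\sigma$. We let $\B_0$ be the algebra of clopen sets and put
$$
\B_{<\alpha}=\bigcup_{\beta<\alpha}\B_\beta,\qquad \B_\alpha=(\B_{<\alpha})',
\qquad 1\le\alpha<\omega_1.
$$
A function on $D^2$ is \textit{$\B$-lower} if it is the supremum of countably many
functions $r\chi_{B\times[\tau]}$ with $0\le r<\infty$ and $B\in\B$.
\end{definition}

By induction, $\B_\alpha$ is the algebra generated by $\Sig_\alpha$ for
$\alpha\ge1$, and
\begin{equation}\label{classes}
(\B_\alpha)_\sigma=\Sig_{\alpha+1},\qquad 0\le\alpha<\omega_1 .
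\end{equation}
The $\B_0$-lower functions are the non-negative lsc functions. Countable suprema
and finite minima of $\B$-lower functions are $\B$-lower. If $G$ is $\B$-lower,
then
\begin{equation}\label{level}
\{x\colon IG(x)>t\}\in\B_\sigma,\qquad t\ge0 .
\end{equation}
Indeed, this set belongs to $\B$ if the supremum defining $G$ has finitely many
terms, and the general case follows by monotone convergence.

The next lemma says that a lower limit costs only one Borel class, provided we
may pass to a slightly larger function. It is a version with a parameter of the
effective Fatou lemma in \cite{BMSV}, which extends a theorem of Conidis
\cite{Con}. The proof follows the argument attributed in \cite{BMSV} to Bauwens.

\begin{lemma}\label{l:fatou}
Let $G_j$, $j\in\en$, be $\B$-lower functions with $IG_j\le t_0$ on $D$, and let
$t_0<t<\infty$. Then there is a $\B'$-lower function $G\ge\liminf_jG_j$ with
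$IG\le t$ on $D$.
\end{lemma}

\begin{proof}
Fix $t_0<t_1<t_2<\dots<t$. Put $u_{N,m}=\min_{N\le j\le m}G_j$ and
$u_N=\inf_{j\ge N}G_j$. For each $x\in D$ we define integers $m_N=m_N(x)$
recursively: $m_N$ is the least $m\ge N$ such that
\begin{equation}\label{trim}
I\bigl(\max\{u_{1,m_1},\dots,u_{N-1,m_{N-1}},u_{N,m},G_j\}\bigr)(x)\le t_N
\quad\text{for all }j\ge N.
\end{equation}
To see that such an $m$ exists, note that without the term $u_{N,m}$ the integral
is at most $t_{N-1}$, by the previous step or, if $N=1$, by the assumption. Since
$u_N\le G_j$ for $j\ge N$, inserting this term increases the integral by at most
$Iu_{N,m}(x)-Iu_N(x)$. This bound does not depend on $j$, and it tends to $0$ as
$m\to\infty$ by dominated convergence.

Set
$$
G(x,y)=\sup_Nu_{N,m_N(x)}(x,y).
$$
Then $G\ge\sup_Nu_N=\liminf_jG_j$, and $IG\le t$ by \eqref{trim} and monotone
convergence. For fixed integers $m_1,\dots,m_{N-1},m$, the set of $x$ where
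\eqref{trim} fails belongs to $\B_\sigma$, by \eqref{level}. Hence each set
$$
B_{k_1,\dots,k_N}=\{x\colon m_1(x)=k_1,\dots,m_N(x)=k_N\}
$$
is a finite Boolean combination of sets from $\B_\sigma$ and lies in $\B'$. The
function $G$ is the supremum of the countably many functions
$\chi_{B_{k_1,\dots,k_N}}(x)\,u_{N,k_N}(x,y)$, so it is $\B'$-lower.
\end{proof}

\begin{lemma}\label{l:graph}
For each $\alpha<\omega_1$ there is a mapping $f\colon D\to D$ with
$\B_{\alpha+1}$-measurable coordinates such that
$$
\inf_{x\in D}H(x,f(x))\le1\qquad\text{for all }H\in\HH_\alpha .
$$
\end{lemma}

\begin{proof}
Let $T$ be the countable discrete space of finite binary sequences and let
$U\subset D\times(D\times T)$ be a universal $\Sig_{\alpha+1}$ set. For $x\in D$
consider the open set
$$
O_x=\bigcup\{[\tau]\colon(x,x,\tau)\in U\}.
$$
Let $f(x)$ be the lexicographically least point of $D\setminus O_x$, or the zero
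sequence if $O_x=D$. By compactness, $[\tau]\subset O_x$ if and only if finitely
many of the cylinders defining $O_x$ cover $[\tau]$. Therefore
$\{x\colon[\tau]\subset O_x\}\in\Sig_{\alpha+1}$. Now $f(x)|l$ is the least $\tau$
of length $l$ with $[\tau]\not\subset O_x$, and it is zero if there is no such
$\tau$. So the coordinates of $f$ are $\B_{\alpha+1}$-measurable.

We claim that for $H\in\HH_\alpha$ and $t>1$ there is a $\B_\alpha$-lower function
$G\ge H$ with $IG\le t$. For $\alpha=0$ we take $G=H$. The induction step is
Lemma~\ref{l:fatou} with $\B=\B_{<\alpha}$ and any $t_0\in(1,t)$.

By \eqref{classes}, we can write $\{G>t\}=\bigcup_{\tau\in T}B_\tau\times[\tau]$
with $B_\tau\in\Sig_{\alpha+1}$. Choose $p\in D$ with
$U_p=\bigcup_\tau B_\tau\times\{\tau\}$. Then $O_p=\{y\colon G(p,y)>t\}$, and this
set is not all of $D$ because $IG(p)\le t$. Hence $f(p)\notin O_p$, which gives
$H(p,f(p))\le t$.
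\end{proof}

We now connect this model with moduli. Let $Z=D^3$, with points $z=(x,y,w)$. The
third coordinate will serve to turn Borel sets into $G_\delta$ sets. For
$l\in\en$ and $g\colon D\to\{0,1\}^l$ put
$$
C(g)=\{(x,y,w)\in Z\colon y|l=g(x)\}.
$$
There are countably many pairs $(C(g),2^{-l})$ with $g$ continuous. We enumerate
them as $(C_k,\theta_k)$, $k\in\en$. The sets $C_k$ are clopen. For
$\R\subset Z\times\M^+(X)$ and $A\subset Z$ we write
$$
\R[A]=\{\mu\colon(z,\mu)\in\R\text{ for some }z\in A\}.
$$

\begin{definition}\label{d:real}
A \textit{realization with constants $c_1,c_2>0$} consists of a Souslin set
$\R\subset Z\times\M^+(X)$ and probability plans $\bnu_z$, $z\in Z$, with the
following properties.
\begin{itemize}
\item[(R1)] The mapping $z\mapsto\bnu_z$ is weakly continuous, and
$\bnu_z(\R[\{z\}])=1$ for all $z$.
\item[(R2)] $M_1(\R[C_k])\le c_1\theta_k$ for all $k$.
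\item[(R3)] If $\nu$ is a probability measure on $Z$ with $\nu(C_k)\le\theta_k$
for all $k$, then $\bigl(\int\bnu_z\,d\nu(z)\bigr)^\#\le c_2\meas$.
\end{itemize}
\end{definition}

In the rest of this section we assume that a realization is given.

\begin{lemma}\label{l:upper}
Let $\beta<\omega_1$ and let $f\colon D\to D$ have $\B_\beta$-measurable
coordinates. Then $AM^\beta(\R[\operatorname{graph}f\times D])=0$.
\end{lemma}

\begin{proof}
It is enough to show that
\begin{equation}\label{gates}
AM^\beta(\R[C(g)])\le c_12^{-l}
\end{equation}
for each $\B_\beta$-measurable $g\colon D\to\{0,1\}^l$, since we can then take
$g(x)=f(x)|l$ and let $l\to\infty$. For $\beta=0$ this is (R2). Let $\beta\ge1$.
The sets whose characteristic functions are pointwise limits of characteristic
functions of sets from $\B_{<\beta}$ form an algebra. It contains
$(\B_{<\beta})_\sigma$, and hence $\B_\beta$. So $g$ is a pointwise limit of
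$\B_{\beta_j}$-measurable mappings $g_j\colon D\to\{0,1\}^l$ with $\beta_j<\beta$.
Each member of $\R[C(g)]$ lies in $\R[C(g_j)]$ for all large $j$, and
\eqref{gates} follows by induction from \eqref{setfatou}.
\end{proof}

\begin{thm}\label{t:model}
For each $\alpha<\omega_1$ there is a $G_\delta$ set $A\subset Z$ such that
$$
AM^{\alpha+1}(\R[A])=0\qquad\text{and}\qquad AM^\alpha(\R[A])\ge1/c_2 .
$$
\end{thm}

\begin{proof}
Let $f$ be as in Lemma~\ref{l:graph}. Its graph is Borel, so it is the projection
of a closed subset of $D^2\times\en^{\en}$. As $\en^{\en}$ is homeomorphic to a
$G_\delta$ subset of $D$, the graph is the projection to $D^2$ of a $G_\delta$ set
$A\subset Z$. Lemma~\ref{l:upper} gives $AM^{\alpha+1}(\R[A])=0$.

For a Borel function $\Phi\ge0$ on $\M^+(X)$ put
$\bar\Phi(z)=\int\Phi\,d\bnu_z$. We claim that for each $\beta<\omega_1$ and
$\Phi\in\A_\beta$ there is $H\in\HH_\beta$ such that
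\begin{equation}\label{dom}
\bar\Phi(x,y,w)\le c_2H(x,y),\qquad(x,y,w)\in Z.
\end{equation}
Let $\beta=0$. By (R1), $\bar\Phi$ is lsc, and so is
$H(x,y)=c_2^{-1}\sup_w\bar\Phi(x,y,w)$. We have to check that $IH\le1$. Fix $x$
and choose locally constant functions $0\le\psi_i\nearrow\bar\Phi$ on $Z$. Each
$\psi_i$ depends on finitely many digits, so there is a locally constant mapping
$w_i\colon D\to D$ with $\psi_i(x,y,w_i(y))=\max_w\psi_i(x,y,w)$. The image
$\nu_i$ of $\lambda$ under $y\mapsto(x,y,w_i(y))$ satisfies $\nu_i(C_k)=\theta_k$
for all $k$. By (R3),
$$
\int_D\max_w\psi_i(x,y,w)\,d\lambda(y)\le\int_Z\bar\Phi\,d\nu_i\le c_2 .
$$
Monotone convergence yields $IH(x)\le1$. For the induction step, let
$\Phi=\liminf_j\Phi_j$ and let $H_j$ correspond to $\Phi_j$. By Fatou's lemma,
$\bar\Phi\le\liminf_j\bar\Phi_j$, so $H=\liminf_jH_j$ satisfies \eqref{dom}.

Now let $\Phi\in\A_\alpha$ and $t\Phi\ge1$ on $\R[A]$. By (R1), $t\bar\Phi\ge1$ on
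$A$. The function $H\in\HH_\alpha$ from \eqref{dom} thus satisfies $tc_2H\ge1$ on
the graph of $f$. Lemma~\ref{l:graph} gives $tc_2\ge1$.
\end{proof}

\section{Modulus and content on families of segments}\label{sec:seg}

In this section $X=\rn$ with $n\ge2$, $\meas$ is the Lebesgue measure, and
$Q=[0,1]^n$. Let $\mathcal S$ be the family of all segments
$$
\gamma_{a,b,v}(s)=(s,\,a+sb,\,v),\qquad s\in[0,1],
$$
where $a,\,a+b\in[0,1]$ and $v\in[0,1]^{n-2}$. If $n=2$, the variable $v$ is
omitted. These segments join two opposite faces of $Q$. We call $b$ the
\textit{slope}. The length measure of $\gamma_{a,b,v}$ depends continuously and
injectively on $(a,b,v)$, so $\mathcal S$ is a compact subset of $\M^+(\rn)$,
homeomorphic to the set of parameters. Since $\chi_Q$ is admissible,
$M_1(\mathcal S)\le1$.

The next theorem imposes countably many prescribed bottlenecks on a family of
segments. The segments with labels in $C_k$ must cross the hyperplane
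$\{x_1=2^{-k}\}$ through a fine periodic grating, and away from this hyperplane
the grating has almost no effect on the barycenter. The measures are built as
Riesz products. For sets with prescribed projections in almost all directions,
compare \cite{Fal}.

\begin{thm}\label{t:segments}
Let $Z$ be homeomorphic to the Cantor set, let $C_k\subset Z$, $k\in\en$, be any
clopen sets, and let $\vartheta_k>0$ and $\ep>0$. For each sufficiently small
$\delta>0$ there are a compact family $\K\subset\mathcal S$ with slopes in
$(\delta/2,\delta)$, a continuous mapping $\kappa\colon\K\to Z$, and probability
plans $\bnu_z$ carried by $\kappa^{-1}(z)$ and weakly continuous in $z\in Z$, such
that
\begin{enumerate}[\rm(i)]
\item $M_1(\kappa^{-1}(C_k))\le\vartheta_k$ for all $k$;
\item for every finite Borel measure $\nu$ on $Z$,
$$
\Bigl(\int_Z\bnu_z\,d\nu(z)\Bigr)^\#\le
(1+\ep)\Bigl(\nu(Z)+\sup_k\frac{\nu(C_k)}{\vartheta_k}\Bigr)\meas .
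$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $\delta\in(0,1/2)$ be so small that
\begin{equation}\label{delta}
\sqrt{1+\delta^2}\,(1+4\delta)(1+\delta)\le(1+\ep)(1-\delta).
\end{equation}
By a \textit{profile} we mean a smooth $1$-periodic function $h\ge0$ on $\er$ with
$\int_0^1h=1$. The function $h-1$ has a primitive bounded by $1$, so integration
by parts gives
\begin{equation}\label{osc}
\Bigl|\int_{\er}g(t)\bigl(h(Rt+t_0)-1\bigr)\,dt\Bigr|\le\frac1{|R|}\int_{\er}|g'(t)|\,dt
\end{equation}
for $g\in C^1_c(\er)$, $R\ne0$ and $t_0\in\er$.

\smallskip
\textit{Step 1. Profiles and directions.}
For $i\in\en$ we define an open interval $J_i$ with center $s_i$ and profiles
$h_{i,z}$, $z\in Z$.

For $i=2k$ let $s_i=2^{-k}$ and $J_i=(\frac34s_i,\frac54s_i)$. If $\vartheta_k<1$,
fix a profile supported in $[0,\vartheta_k]+\mathbb Z$ and bounded by
$(1+\delta)/\vartheta_k$, and take it as $h_{i,z}$ for all $z\in C_k$. If
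$\vartheta_k\ge1$ or $z\notin C_k$, let $h_{i,z}=1$.

The odd indices will allow us to read $z$ from the segment. Let $(E_k)_k$
enumerate the clopen subsets of $Z$, and fix two profiles $h^+,h^-$ with disjoint
supports. For $i=2k-1$ let $s_i=2$ and $J_i=(1,3)$. Put $h_{i,z}=h^+$ for
$z\in E_k$ and $h_{i,z}=h^-$ otherwise.

Each mapping $z\mapsto h_{i,z}$ is locally constant and has at most two values.
Each $s\in[0,1]$ belongs to at most one $J_i$, and the index $i$ is then even.

\smallskip
\textit{Step 2. Frequencies.}
Choose smooth probability densities $\ff,\psi$ on $\er$ with
$\spt\ff\subset[0,1-\delta]$, $\ff\le1+3\delta$ and
$\spt\psi\subset(\delta/2,\delta)$. Write $F(a,b)=\ff(a)\psi(b)$ and
$P_s(a,b)=a+sb$. With positive integers $N_i$ to be chosen, set
$$
r_{i,z}=h_{i,z}(N_iP_{s_i}),\qquad F_{S,z}=F\prod_{i\in S}r_{i,z}
\quad(S\subset\en\text{ finite}).
$$
The image under $P_s$ of a measure with density $G$ on $\er^2$ has density
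$$
T_sG(u)=\int_{\er}G(u-sb,b)\,db .
$$
We choose $N_i$ recursively so large that for all $z\in Z$ and \emph{all} subsets
$S\subset\{1,\dots,i-1\}$,
\begin{align}
\sup_{u\in\er}\bigl|T_sF_{S\cup\{i\},z}(u)-T_sF_{S,z}(u)\bigr|&\le2^{-i}\delta,
&&s\in[0,1]\setminus J_i,\label{lines}\\
\Bigl|\int\zeta\,(F_{S\cup\{i\},z}-F_{S,z})\,da\,db\Bigr|&\le2^{-i}\delta\,\|\zeta\|_{C^1},
&&\zeta\in C^1([0,1]^2).\label{tests}
\end{align}
This is possible because only finitely many different functions $F_{S,z}$ occur
at stage $i$, and they are smooth and compactly supported. For \eqref{lines},
apply \eqref{osc} to $g(b)=F_{S,z}(u-sb,b)$. Here $\int|g'|$ is bounded
independently of $u$ and $s\in[0,1]$, whereas
$|R|=N_i|s_i-s|\ge N_i|J_i|/2$. For \eqref{tests}, apply \eqref{osc} in the
variable $a$ with $R=N_i$ and integrate in $b$.

\smallskip
\textit{Step 3. The family and the plans.}
Write $F^m_z=F_{\{1,\dots,m\},z}$. By \eqref{tests}, the measures $F_z^m\,da\,db$
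have masses in $[1-\delta,1+\delta]$, and their integrals against each $C^1$
function converge uniformly in $z$ as $m\to\infty$. Hence they converge weakly to
measures $\sigma_z$ of mass at least $1-\delta$. Since $F_z^m$ is locally constant
in $z$, the mapping $z\mapsto\sigma_z$ is weakly continuous. The measure
$\sigma_z$ is carried by
$$
L_z=\spt F\cap\bigcap_i\{(a,b)\colon N_iP_{s_i}(a,b)\in\spt h_{i,z}\}.
$$
The set $L=\{(z,a,b)\colon(a,b)\in L_z\}$ is compact. The sets $L_z$ are pairwise
disjoint, because any two points of $Z$ are separated by some $E_k$. Thus
$(z,a,b,v)\mapsto\gamma_{a,b,v}$ is a homeomorphism of $L\times[0,1]^{n-2}$ onto a
compact family $\K\subset\mathcal S$. Let $\kappa$ be the $z$-component of its
inverse. We define $\bnu_z$ as the image of the probability measure
$\sigma_z(\er^2)^{-1}\,d\sigma_z(a,b)\,dv$ under $(a,b,v)\mapsto\gamma_{a,b,v}$.

\smallskip
\textit{Step 4. Proof of} (i).
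We may assume that $C_k\ne\emptyset$. The compact set
$$
W=\{u\in[0,1]\colon N_{2k}u\in\spt h_{2k,z}\}\times[0,1]^{n-2}
$$
is the same for all $z\in C_k$, and its $(n-1)$-dimensional measure is at most
$\vartheta_k$. Every segment from $\kappa^{-1}(C_k)$ meets $\{s_{2k}\}\times W$.
Let $W_t$ be the open $t$-neighborhood of $W$ in $\er^{n-1}$. As the slopes are
less than $1$, the function
$$
t^{-1}\chi_{(s_{2k},\,s_{2k}+t)\times W_t}
$$
is admissible for $\kappa^{-1}(C_k)$ if $0<t<1/2$. Its integral is the measure of
$W_t$. Letting $t\to0$ we obtain (i).

\smallskip
\textit{Step 5. Proof of} (ii).
Fix $s\in[0,1]$. Suppose that $S$ contains no index $i$ with $s\in J_i$. Adding
the elements of $S$ in increasing order and using \eqref{lines}, we get
$$
T_sF_{S,z}\le T_sF+\delta\le1+4\delta .
$$
The product $F_z^m$ has at most one factor not covered by this estimate, namely
$r_{2k,z}$ if $s\in J_{2k}$. We bound this factor by its maximum and obtain
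$$
T_sF^m_z\le(1+4\delta)(1+\delta)\,q(s,z),\qquad
q(s,z)=1+\sum_k\frac{\chi_{J_{2k}}(s)\,\chi_{C_k}(z)}{\vartheta_k}.
$$
By weak convergence, the image of $\sigma_z$ under $P_s$ has a density with the
same bound. For a Borel function $\rho\ge0$ on $\rn$, Fubini's theorem and
\eqref{delta} give
$$
\aligned
\int\rho\,d\bnu_z^\#
&\le\frac{\sqrt{1+\delta^2}}{1-\delta}
\int_0^1\!\!\int_{[0,1]^{n-2}}\int_{\er^2}\rho(s,a+sb,v)\,d\sigma_z(a,b)\,dv\,ds\\
&\le(1+\ep)\int_Q\rho(x)\,q(x_1,z)\,dx .
\endaligned
$$
Since the intervals $J_{2k}$ are disjoint,
$\int q(s,z)\,d\nu(z)\le\nu(Z)+\sup_k\nu(C_k)/\vartheta_k$ for each $s$. This
proves (ii).
\end{proof}

\begin{cor}\label{c:universal}
Let $\mathcal P$ be a nonempty weakly compact set of probability measures on the
Cantor set $Z$, and put $c(B)=\sup_{\nu\in\mathcal P}\nu(B)$. For each $\ep>0$
there are a compact family $\K\subset\mathcal S$ and a continuous mapping
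$\kappa\colon\K\to Z$ such that
$$
(1+\ep)^{-2}c(B)\le\ep^{-1}\C(\kappa^{-1}(B))\le c(B)\qquad
\text{for all Borel }B\subset Z.
$$
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:segments} to all pairs $(C,\vartheta)$ with $C$ clopen and
$\vartheta>\ep c(C)$ rational. The first inequality follows from (ii) for the
measures $\ep\nu$, $\nu\in\mathcal P$. If $\bnu^\#\le\meas$, then (i) gives
$\bnu(\kappa^{-1}(B))\le\ep c(B)$ for clopen $B$. As $\mathcal P$ is compact,
$c(B_j)\searrow c(\bigcap_jB_j)$ for decreasing clopen sets $B_j$. So the estimate
holds for compact $B$, and by inner regularity for Borel $B$.
\end{proof}

We return to $Z=D^3$ and the pairs $(C_k,\theta_k)$ of Section~\ref{sec:model}.
Apply Theorem~\ref{t:segments} with $\vartheta_k=\theta_k/\ep$ and set
$\R=\{(\kappa(\mu),\mu)\colon\mu\in\K\}$. We obtain a realization with
\begin{equation}\label{segreal}
\R[A]=\kappa^{-1}(A),\qquad c_1=1/\ep,\qquad c_2=(1+\ep)^2 .
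\end{equation}
This leads to our main result.

\begin{thm}\label{t:main}
Let $n\ge2$ and $1\le\alpha<\omega_1$. There is a $G_\delta$ family
$\Gamma\subset\mathcal S$ such that
$$
\C(\Gamma)=AM^\alpha(\Gamma)=0\qquad\text{and}\qquad
AM^\beta(\Gamma)=1\quad\text{for all }\beta<\alpha .
$$
\end{thm}

\begin{proof}
Choose ordinals $\beta_1\le\beta_2\le\dots<\alpha$ such that each $\beta<\alpha$
is at most some $\beta_j$. For each $j$ take the realization \eqref{segreal} with
$\ep=1/j$ and $\delta=\delta_j$, where $\delta_{j+1}\le\delta_j/2$.
Theorem~\ref{t:model} yields a $G_\delta$ family $\Gamma_j\subset\mathcal S$ with
slopes in $(\delta_j/2,\delta_j)$ such that
$$
AM^{\beta_j+1}(\Gamma_j)=0,\qquad AM^{\beta_j}(\Gamma_j)\ge(1+1/j)^{-2}.
$$
The families $\Gamma_j$ lie in pairwise disjoint relatively open subsets of the
compact set $\mathcal S$. Hence $\Gamma=\bigcup_j\Gamma_j$ is $G_\delta$. By
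Proposition~\ref{p:basic}, $AM^\alpha(\Gamma)=0$, and so $\C(\Gamma)=0$. If
$\beta<\alpha$, then for all large $j$
$$
1\ge M_1(\mathcal S)\ge AM^\beta(\Gamma)\ge AM^{\beta_j}(\Gamma_j)\ge(1+1/j)^{-2}.
$$
Letting $j\to\infty$ completes the proof.
\end{proof}

By Remark~\ref{r:sigma}, no $F_\sigma$ subfamily of $\mathcal S$ has these
properties if $\alpha\ge2$. The next statement answers the question from
\cite[Remark 4.24]{HKMM} for $n\ge2$. The case $n=1$ is covered by
Corollary~\ref{c:dichotomy}.

\begin{cor}\label{c:question}
There is a $G_\delta$ family $\Gamma$ of segments in $\rn$ with $\C(\Gamma)=0$ and
$AM(\Gamma)=\infty$. Moreover, for each $\ep>0$ there are Borel families
$\Gamma_j\nearrow\Gamma$ with $AM(\Gamma_j)<\ep$ for all $j$.
\end{cor}

\begin{proof}
Take the family from Theorem~\ref{t:main} with $\alpha=2$, and let $\Gamma$ be the
union of its translates by $2ie_1$, $i\in\en$. These translates lie in disjoint
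open subsets of $\M^+(\rn)$, so $\Gamma$ is $G_\delta$. An admissible sequence
$(\rho_j)_j$ for $\Gamma$ satisfies $\liminf_j\int_{Q+2ie_1}\rho_j\,dx\ge1$ for each
$i$, whence $AM(\Gamma)=\infty$. On the other hand, $AM^2(\Gamma)=0$ by
subadditivity. It remains to use Proposition~\ref{p:basic}(b).
\end{proof}

\begin{rmrk}
The test plans used in \cite{ADM} have bounded compression and are carried by
equi-Lipschitz curves, so their barycenters are bounded. The family in
Corollary~\ref{c:question} is therefore negligible for all of them. Thus the two
definitions of $BV$ by means of curves, which give the same space by \cite{APS},
use different classes of exceptional families even in the plane.
\end{rmrk}

\begin{rmrk}
Theorem~\ref{t:main} also holds for flat $k$-dimensional surfaces in $Q$,
$1\le k<n$. Multiply the segments in $\er^{n-k+1}$ by $[0,1]^{k-1}$. By Fubini's
theorem this preserves the $M_1$-modulus of every family, and by
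Proposition~\ref{p:basic}(b) it preserves every $AM^\alpha$.
\end{rmrk}

An $M_1$-null family is contained in a $G_\delta$ null family of the form
$\{\mu\colon\langle\mu,\rho\rangle=\infty\}$. For the content there is no such
statement with any fixed Borel class. The diagonal argument in the next proof is
that of \cite{EV}.

\begin{thm}\label{t:hulls}
For each $1\le\xi<\omega_1$ there is a Borel family $\Gamma\subset\mathcal S$ with
$\C(\Gamma)=0$ such that $\C(\G)\ge1$ for every $\Sig_\xi$ family
$\G\subset\M^+(\rn)$ containing $\Gamma$.
\end{thm}

\begin{proof}
Let $U\subset D\times D^2$ be a universal $\Sig_\xi$ set and put
$V_x=\{y\colon(x,x,y)\notin U\}$. The set $\{x\colon\lambda(V_x)>0\}$ is Borel. A
Borel set whose nonempty sections have positive measure admits a Borel
uniformization \cite[Corollary 18.7]{Kec}. Hence there is a Borel mapping
$f\colon D\to D$ with $f(x)\in V_x$ whenever $\lambda(V_x)>0$. For $\ep\in(0,1)$
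take the realization \eqref{segreal} and set
$\Gamma_\ep=\kappa^{-1}(\operatorname{graph}f\times D)$. The coordinates of $f$ are
$\B_\beta$-measurable for some $\beta<\omega_1$, so $\C(\Gamma_\ep)=0$ by
Lemma~\ref{l:upper}.

If $\G\in\Sig_\xi$, then $\{z\colon\bnu_z(\G)>t\}\in\Sig_\xi$ for each $t$. For
$\xi=1$ this follows from weak continuity. For $\xi>1$ we use induction: $\G$ is an
increasing union of sets $\G_i$ whose complements $\G_i^c$ are of lower additive
class, and $\bnu_z(\G)>t$ if and only if $\bnu_z(\G_i^c)\le1-r$ for some $i$ and
some rational $r>t$.

Let $\G\supset\Gamma_\ep$ be a $\Sig_\xi$ family, and fix $w\in D$. The set
$$
B=\{(x,y)\colon\bnu_{(x,y,w)}(\G)>1-\ep\}
$$
equals $U_p$ for some $p\in D$, and it contains the graph of $f$. Thus
$f(p)\notin V_p$, which forces $\lambda(V_p)=0$. In other words, $(p,y)\in B$ for
$\lambda$-a.e.\ $y$. Applying (R3) to the image of $\lambda$ under
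$y\mapsto(p,y,w)$ we get $\C(\G)\ge(1-\ep)(1+\ep)^{-2}$. So
$\Gamma=\bigcup_{j\ge2}\Gamma_{1/j}$ has the required properties.
\end{proof}

\begin{cor}\label{c:nolimit}
Let $\Lambda\colon[0,\infty]^{\en}\to[0,\infty]$ be a Borel function such that
$$
\int\Lambda(u_1,u_2,\dots)\,d\nu\le\sup_j\int u_j\,d\nu
$$
for all finite measures $\nu$ and measurable functions $u_j\ge0$. Let
$M_\Lambda(\E)$ be the infimum of $\sup_j\|\rho_j\|_1$ over the sequences of
non-negative lsc functions with $\Lambda((\langle\mu,\rho_j\rangle)_j)\ge1$ for all
$\mu\in\E$. Then there is a Borel family $\Gamma\subset\mathcal S$ with
$\C(\Gamma)=0$ and $M_\Lambda(\Gamma)\ge1$.
\end{cor}

\begin{proof}
The mapping $\mu\mapsto(\langle\mu,\rho_j\rangle)_j$ is $F_\sigma$-measurable.
Hence the family
$\G=\{\mu\colon\Lambda((\langle\mu,\rho_j\rangle)_j)\ge1\}$ belongs to $\Sig_\xi$
for an ordinal $\xi<\omega_1$ which depends only on $\Lambda$. The assumption on
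$\Lambda$ gives $\C(\G)\le\sup_j\|\rho_j\|_1$. Take $\Gamma$ from
Theorem~\ref{t:hulls} for this $\xi$.
\end{proof}

\section{Modulus and content on paths in metric spaces}\label{sec:metric}

In this section $(X,d)$ is a complete separable metric space with a locally finite
Borel measure $\meas$, and $\Gamma(X)$ is the family of all paths in $X$. We will
construct a realization by letting paths run repeatedly over short subpaths.

First we need one nontrivial plan on paths. The following compactness and minimax
argument is of the kind used in \cite{ADS,AILP}. We recall that for a continuous
function $\rho\ge0$ the integral $\int_\gamma\rho\,ds$ is lsc with respect to
uniform convergence of curves. In particular, $\gamma\mapsto\mu_\gamma$ is a Borel
mapping.

\begin{lemma}\label{l:plan}
Suppose that $M_1(\Gamma(X))>0$. Then there are a compact set $F\subset X$, a
$1$-Lipschitz function $u$ on $X$, and numbers $r_0<r_1$ and $L,c>0$ such that the
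set
$$
\mathcal C=\{\gamma\colon[0,1]\to F\ \text{$L$-Lipschitz}\colon
u(\gamma(0))\le r_0,\ u(\gamma(1))\ge r_1\}
$$
carries a Borel probability measure $\bpi$ with
$\int\mu_\gamma\,d\bpi(\gamma)\le c\meas$.
\end{lemma}

\begin{proof}
Cover $X$ by countably many open sets of finite measure. Every path has a subpath
which lies in one of them, say $U$, and runs from $\{u\le r_0\}$ to $\{u\ge r_1\}$.
Here $r_0<r_1$ can be taken rational, and $u$ can be taken as the distance from a
point of a fixed countable dense set. By subadditivity, for some choice of
$U,u,r_0,r_1$ the family of such paths has positive modulus.

Choose nonempty compact sets $K_j\subset U$ with $\meas(U\setminus K_j)\le4^{-j}$.
The function $\rho_0=\chi_U+\sum_j2^j\chi_{U\setminus K_j}$ is integrable, so the
paths with $\int_\gamma\rho_0\,ds=\infty$ form an $M_1$-null family. Hence for some
$L$ our family still has positive modulus after we impose the condition
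$\int_\gamma\rho_0\,ds\le L$. Each remaining path has length between $r_1-r_0$ and
$L$, and its length outside $K_j$ is at most $2^{-j}L$. If $2^{-j_0}L<r_1-r_0$, it
therefore lies in
$$
F=\bigcap_{j\ge j_0}\{x\colon\dist(x,K_j)\le2^{-j}L\}.
$$
This set is closed and totally bounded, hence compact. The corresponding set
$\mathcal C$ is compact in the uniform metric, and it contains the constant speed
parametrizations of the remaining paths. Thus $M_1(\mathcal C)>1/c$ for some $c>0$.

For probability measures $\bpi$ on $\mathcal C$ and $\rho\in C(F)^+$ put
$$
\Psi(\bpi,\rho)=\int_{\mathcal C}\langle\mu_\gamma,\rho\rangle\,d\bpi(\gamma)
-c\int_F\rho\,d\meas .
$$
By the definition of $M_1$, we have $\min_{\bpi}\Psi(\bpi,\rho)\le0$ for each
$\rho$. The function $\Psi$ is affine and continuous in $\rho$. It is affine and
lsc in $\bpi$, which runs through a compact convex set. The minimax theorem
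\cite{Sion} gives $\bpi$ with $\Psi(\bpi,\rho)\le0$ for all $\rho$, as required.
\end{proof}

\begin{thm}\label{t:metric}
Suppose that $M_1(\Gamma(X))>0$. Then there is $c_0>0$ such that for each
$1\le\alpha<\omega_1$ some Souslin family $\Gamma$ of paths in $X$ satisfies
$$
\C(\Gamma)=AM^\alpha(\Gamma)=0\qquad\text{and}\qquad
AM^\beta(\Gamma)\ge c_0\quad\text{for all }\beta<\alpha .
$$
\end{thm}

\begin{proof}
We use the notation of Lemma~\ref{l:plan} and the pairs $(C_k,\theta_k)$ of
Section~\ref{sec:model}. The finite measure $\sigma(J)=\meas(F\cap u^{-1}(J))$ on
$\er$ has finite Lebesgue density at almost every point. Hence there are
$c_1<\infty$ and a strictly monotone sequence of points in $(r_0,r_1)$ at which
the density is less than $c_1$. Around these points we find pairwise disjoint
closed intervals $J_k\subset(r_0,r_1)$ with
$$
\sigma(J_k)\le c_1|J_k|,\qquad 0<|J_k|\le2^{-k}\theta_k .
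$$

For $\gamma\in\mathcal C$ let $t_k^+$ be the first time at which
$u\circ\gamma=\max J_k$, and let $t_k^-$ be the last earlier time at which
$u\circ\gamma=\min J_k$. These times are Borel functions of $\gamma$, and so is the
measure $\mu_\gamma^k$ induced by $\gamma|_{[t_k^-,t_k^+]}$. This measure is carried
by $F\cap u^{-1}(J_k)$, and the intervals $[t_k^-,t_k^+]$ are pairwise disjoint.
Therefore
\begin{equation}\label{pieces}
\mu_\gamma^k(X)\ge|J_k|,\qquad\sum_k\mu^k_\gamma\le\mu_\gamma,\qquad
\int_{\mathcal C}\mu^k_\gamma(X)\,d\bpi(\gamma)\le cc_12^{-k}\theta_k .
\end{equation}
In particular, the Borel set $\mathcal C'$ of those $\gamma$ for which
$\sum_k\mu_\gamma^k(X)/\theta_k<\infty$ has full $\bpi$-measure. For $z\in Z$ and
$\gamma\in\mathcal C'$ define the finite measure
$$
\mu_{z,\gamma}=\mu_\gamma+\sum_k\frac{2\chi_{C_k}(z)}{\theta_k}\,\mu_\gamma^k .
$$
It is induced by a path. Indeed, $1+2/\theta_k$ is an odd integer. For each $k$
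with $z\in C_k$ we modify $\gamma$ on $[t_k^-,t_k^+]$ so that it traverses this
subpath $1+2/\theta_k$ times, alternately forwards and backwards. The resulting
curve is continuous because $t_k^+-t_k^-\to0$.

The mapping $(z,\gamma)\mapsto\mu_{z,\gamma}$ is Borel, and it is continuous in $z$.
Let
$$
\R=\{(z,\mu_{z,\gamma})\colon z\in Z,\ \gamma\in\mathcal C'\},
$$
and let $\bnu_z$ be the image of $\bpi$ under $\gamma\mapsto\mu_{z,\gamma}$. Then
$\R$ is Souslin, and (R1) holds by dominated convergence. By \eqref{pieces}, the
function $\theta_k|J_k|^{-1}\chi_{F\cap u^{-1}(J_k)}$ is admissible for $\R[C_k]$.
Its integral is at most $c_1\theta_k$, which gives (R2). If $\nu$ is as in (R3),
then
$$
\Bigl(\int_Z\bnu_z\,d\nu(z)\Bigr)^\#
\le\int_{\mathcal C'}\Bigl(\mu_\gamma+2\sum_k\mu_\gamma^k\Bigr)\,d\bpi(\gamma)\le3c\meas .
$$
So we have a realization with constants $c_1$ and $c_2=3c$.

For each $\beta<\alpha$, Theorem~\ref{t:model} provides a Souslin path family
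$\Gamma_\beta$ with $AM^{\beta+1}(\Gamma_\beta)=0$ and
$AM^\beta(\Gamma_\beta)\ge c_0:=1/(3c)$. By Proposition~\ref{p:basic}, the
countable union $\Gamma=\bigcup_{\beta<\alpha}\Gamma_\beta$ has the required
properties.
\end{proof}

\begin{cor}\label{c:dichotomy}
Let $\alpha<\omega_1$. The following assertions are equivalent.
\begin{enumerate}[\rm(i)]
\item $M_1(\Gamma(X))=0$.
\item $AM^\alpha=\C$ on Souslin families of paths.
\item $AM^\alpha$ and $\C$ have the same Souslin null families of paths.
\item $AM^\alpha$ is continuous along increasing sequences of path families.
\end{enumerate}
\end{cor}

\begin{proof}
If (i) holds, all the set functions in question vanish on path families. Clearly
(ii) implies (iii). If (iv) holds, then $AM^{\alpha+1}=AM^\alpha$ on path families,
by Proposition~\ref{p:basic}(b). If (i) fails, Theorem~\ref{t:metric} gives a
Souslin path family $\Gamma$ with
$\C(\Gamma)=AM^{\alpha+1}(\Gamma)=0<AM^\alpha(\Gamma)$, so both (iii) and (iv)
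fail.
\end{proof}

\end{document}
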